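\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An asymptotic formula for the proportion of smooth transverse-free curves and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $1+O(q^{-1/2})$, the density of smooth plane curves over $\bF_q$ that are tangent to all $\bF_q$-lines. The bounds previously known differ by a factor exponential in $q^2$. We also write the density as an explicit finite sum, and we extend the asymptotic formula to smooth hypersurfaces, uniformly in the dimension. The proof combines Poonen's sieve with an estimate for the matching polynomial of the incidence graph of projective space.
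\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\bP^2$ be a smooth curve of degree $d$. A line is \textbf{transverse} to $C$ if the intersection consists of $d$ distinct geometric points. Over an infinite field, Bertini's theorem supplies a transverse line defined over the ground field. Over $\bF_q$ there are only $q^2+q+1$ candidates, and all of them may be tangent to $C$. In that case $C$ is called \textbf{transverse-free}. Such curves exist in degree $q+2$ and in all large degrees \cite{Asg19,Poo04}.

Let $\cF$ be the set of homogeneous polynomials in $\bF_q[x,y,z]$ that define smooth transverse-free curves. Favre asked for its \textbf{natural density} $\mu(\cF)$, that is, the limit as $d\to\infty$ of the proportion of forms of degree $d$ that lie in $\cF$. The main theorem of Asgarli and Freidin \cite{AF21} states that the limit exists and satisfies
\begin{align}\label{eq:AF}
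e^{-(q^2+q+1)}\left(\frac1q+\frac1{q^2}-\frac1{q^3}\right)^{q^2+q+1}\leq\mu(\cF)\leq 7.5\left(\frac1q+\frac1{q^2}-\frac1{q^3}\right)^{q^2+q+1}.
\end{align}
Lopez, Villarreal, Watson and Whyte \cite{LVWW25} sharpened the upper bound by a sub-independence inequality. They also found the asymptotic density when singular curves are allowed, in which case almost all examples are singular at every $\bF_q$-point of some line. For smooth curves, a gap exponential in $q^2$ remained. Our main result closes it.

\begin{theorem}\label{thm:main}
For every prime power $q$,
\begin{align*}
\mu(\cF)=2^{-1/4}\,q^{-(q^2+q+3/4)}\exp\left(-q^2+\sqrt2\,q^{3/2}-\frac34\,q+\frac{5\sqrt2}{48}\,q^{1/2}-\frac{19}{8}+O(q^{-1/2})\right).
\end{align*}
\end{theorem}

For an individual $q$, the value that Favre asked for is given by the next formula. The rationality of $\mu(\cF)$, and a procedure for computing it, already follow from the general results of \cite[Section 2]{LVWW25}. The explicit form below is the starting point of our analysis.

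\begin{theorem}\label{thm:exact}
Put $n=q^2+q+1$ and $\alpha=\frac{q^2}{n}\left(1-\frac1n\right)^{-(q+1)}$. Then
\begin{align*}
\mu(\cF)=(1-q^{-1})(1-q^{-2})(1-q^{-3})\sum_{S}(-\alpha)^{\#S}\prod_{P\in\bP^2(\bF_q)}\left(1-\frac{\nu_S(P)}{n}\right),
\end{align*}
where $S$ runs over all sets of $\bF_q$-lines and $\nu_S(P)$ is the number of members of $S$ through $P$.
\end{theorem}

The method works in every dimension. Let $\cF_m$ be the set of forms defining smooth hypersurfaces in $\bP^m$ that are tangent to every $\bF_q$-hyperplane, so that $\cF_2=\cF$. These are the hypersurfaces of Poonen's anti-Bertini theorem \cite{Poo04}. See \cite{BCFW24} for examples of small degree.

\begin{theorem}\label{thm:hypersurfaces}
For $m\geq2$, put $n=\#\bP^m(\bF_q)$, $k=\#\bP^{m-1}(\bF_q)$, and
\begin{align}\label{eq:alpha}
\alpha=\left(1-\frac kn\right)\left(1-\frac1n\right)^{-k},\qquad
\gamma=\min_{u>0}\frac{e^{u-1}}{u}\left(1-\alpha e^{-uk/n}\right).
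\end{align}
Let $c_2=e^{-1/12}$, and let $c_m=1$ for $m\geq3$. Then $\mu(\cF_m)$ exists, and
\begin{align*}
\mu(\cF_m)=c_m\,(q/2)^{1/4}\,\gamma^n\exp\left(\frac q2-\sqrt{\frac q2}+O(q^{-1/2})\right),
\end{align*}
with an implied constant independent of both $q$ and $m$.
\end{theorem}

For fixed $q$ and growing $m$, this determines $\mu(\cF_m)$ up to a bounded factor. We have not computed the implied constants.

\section{Overview of the paper}

We begin by fixing notation. We then compare our results with \eqref{eq:AF} and describe the proof.

Let $R_d$ be the space of forms of degree $d$ in $\bF_q[x_0,\dots,x_m]$. For a set $\mathcal A$ of forms, $\mu(\mathcal A)=\lim_{d\to\infty}\#(\mathcal A\cap R_d)/\#R_d$. The word \emph{hyperplane} always means an $\bF_q$-hyperplane. We keep $n$, $k$ and $\alpha$ as in Theorem~\ref{thm:hypersurfaces}, and put $\lambda=\#\bP^{m-2}(\bF_q)$. Then
\begin{align}\label{eq:parameters}
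n=qk+1=k+q^m,\qquad 2k<n\leq\lambda n\leq k^2.
\end{align}
For plane curves, $k=q+1$ and $\lambda=1$. The density of smooth hypersurfaces is $\zeta^{-1}$, where $\zeta=\zeta_{\bP^m}(m+1)=\prod_{j=1}^{m+1}(1-q^{-j})^{-1}$. All constants implied by $O(\cdot)$ and $\asymp$ are absolute.

By Theorem~\ref{thm:main}, the upper bound in \eqref{eq:AF} is too large by a factor $\exp(q^2+O(q^{3/2}))$. The same is true of any bound that treats the lines as independent, because a given line is tangent with probability $q^{-1}+O(q^{-2})$. The lower bound in \eqref{eq:AF} is too small by a factor $\exp(\sqrt2\,q^{3/2}+O(q))$. This factor comes from tangencies at points that are not rational (see Remark~\ref{rmk:rational}).

To illustrate Theorem~\ref{thm:exact}, take $q=2$. Then $\alpha=49/54$, and $7^7$ times the sum over $S$ equals
\begin{multline*}
823543-3630312\alpha+6667920\alpha^2-6598368\alpha^3\\
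+3789625\alpha^4-1260000\alpha^5+224000\alpha^6-16384\alpha^7.
\end{multline*}
Hence $\mu(\cF)=0.00021615\ldots$, and a random smooth curve over $\bF_2$ has a transverse $\bF_2$-line with probability $0.99934\ldots$. The lower bound for this probability that follows from \eqref{eq:AF} is about $0.1485$.

Section~\ref{sec:exact} turns the problem into a random covering problem by means of Poonen's sieve, and proves Theorem~\ref{thm:exact}. Section~\ref{sec:matchings} contains the main work, an estimate for the matching polynomial of the point-hyperplane incidence graph. In Section~\ref{sec:asymptotic} we write the sum over $S$ as an integral of weighted matching polynomials, which removes its cancellation, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:hypersurfaces} proves Theorem~\ref{thm:hypersurfaces}.

The incidence graph was brought into this problem in \cite{AF21}, through its perfect matchings. We need all matchings, and we rely on the zero-free region of Heilmann and Lieb \cite{HL72}. The idea of using a zero-free region to bound the row sums of a correlation matrix is taken from \cite{AASV21,CLV21}. The leading term of our estimate is the Bethe approximation, familiar from the cavity method \cite{ZM06}. Precise estimates for permanents of dense matrices appear in \cite{McC14,Anw26}, and two of our correction terms also occur in \cite[Corollary 1.8]{Anw26}. Those estimates do not apply here, since our graph has edge density about $1/q$ and our matchings are not perfect.

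\section{Proof of the exact formula}\label{sec:exact}

In this section we express $\mu(\cF_m)$ as a probability and evaluate it for $m=2$. The geometric input is the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Poo04}}]\label{thm:poonen}
Let $X$ be a quasiprojective subscheme and $Y$ a finite subscheme of $\bP^m$ over $\bF_q$, such that $X\setminus Y$ is smooth of dimension $l$. Let $T\subset H^0(Y,\mathcal O_Y)$. The forms $f$ for which $f|_Y\in T$ and $\{f=0\}\cap(X\setminus Y)$ is smooth of dimension $l-1$ have density
\begin{align*}
\frac{\#T}{\#H^0(Y,\mathcal O_Y)}\,\zeta_{X\setminus Y}(l+1)^{-1}.
\end{align*}
\end{theorem}

Here $f$ is dehomogenized on each component of $Y$ by the first coordinate that is invertible there.

\subsection{A random covering problem.}
For a closed point $P\in\bP^m$ of degree $j$, put
\begin{align*}
\pi_P=\frac{q^j-1}{q^{(m+1)j}-1}.
\end{align*}
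Let each closed point $P$, independently of the others, \textbf{choose} at most one hyperplane, each hyperplane through $P$ being chosen with probability $\pi_P$.

\begin{proposition}\label{prop:model}
The density $\mu(\cF_m)$ exists, is positive, and equals
\begin{align*}
\zeta^{-1}\Pr(\text{every hyperplane is chosen by some point}).
\end{align*}
\end{proposition}

\begin{proof}
At a point $P$ of degree $j$, smoothness of $\{f=0\}$ means that the image of $f$ in $\mathcal O_P/\mathfrak m_P^2$ is one of the $q^{(m+1)j}-1$ nonzero elements. Tangency to a hyperplane $H\ni P$ then means that the image is one of the $q^j-1$ nonzero multiples of a local equation of $H$. Distinct hyperplanes give disjoint sets of multiples. A uniformly random nonzero jet therefore produces exactly the choice described above.

Let $Y$ be the union of the first order neighborhoods of all points of degree at most $J$. Let $\mathcal G_J\subset\cF_m$ consist of the forms for which every hyperplane has a point of tangency of degree at most $J$. Theorem~\ref{thm:poonen} with $X=\bP^m$ gives
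\begin{align*}
\mu(\mathcal G_J)=\zeta^{-1}\Pr(\text{every hyperplane is chosen by a point of degree}\leq J).
\end{align*}
If $f\in\cF_m\setminus\mathcal G_J$, then $\{f=0\}\cap(H\setminus Y)$ fails to be smooth of dimension $m-2$ for some $H$. By Theorem~\ref{thm:poonen} with $X=H$, such $f$ have upper density at most $\sum_H(1-\zeta_{H\setminus Y}(m)^{-1})$. This tends to $0$ as $J\to\infty$, which proves the formula.

By Hall's theorem, the $\bF_q$-points can be matched bijectively with hyperplanes containing them. So the probability is at least $n^{-n}$.
\end{proof}

\subsection{Points of higher degree.}
The probability that no point chooses a given hyperplane $H$ is
\begin{align*}
\prod_{P\in H}\frac{1-q^{-m\deg P}}{1-q^{-(m+1)\deg P}}=\frac{\zeta_H(m+1)}{\zeta_H(m)}=\frac{1-q^{-1}}{1-q^{-m-1}}=1-\frac kn.
\end{align*}
Each of the $k$ rational points of $H$ contributes a factor $1-1/n$. Hence $\alpha$ is the probability that no point of degree at least $2$ chooses $H$. We write $\alpha=e^{-b_0}$. Since $n=qk+1$ and $k\geq q+1$,
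\begin{align}\label{eq:b0}
b_0=\sum_{j\geq2}\frac{k^j-k}{jn^j}=\frac{1}{2q^2}\,e^{O(1/q)}.
\end{align}

Let $U$ be the random set of hyperplanes chosen by no rational point. For $b>0$, define $\Pi(b)=\bE\big[(1-e^{-b})^{\#U}\big]$. Expanding the power as a sum over subsets $S\subset U$ gives
\begin{align}\label{eq:Pi}
\Pi(b)=\sum_S(-e^{-b})^{\#S}\Pr(S\subset U)=\sum_S(-e^{-b})^{\#S}\prod_{P\in\bP^m(\bF_q)}\left(1-\frac{\nu_S(P)}n\right),
\end{align}
where $S$ now runs over all sets of hyperplanes.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Two distinct $\bF_q$-lines meet only in a rational point. Thus, given $U$, the lines of $U$ are chosen by points of higher degree independently, each with probability $1-\alpha$. Proposition~\ref{prop:model} gives
\begin{align}\label{eq:plane}
\mu(\cF)=\zeta^{-1}\Pi(b_0),
\end{align}
and \eqref{eq:Pi} completes the proof.
\end{proof}

Because $\mu(\cF_m)>0$, we may ignore finitely many pairs $(q,m)$ in proving Theorems~\ref{thm:main} and~\ref{thm:hypersurfaces}. \emph{From now on, $k$ exceeds a sufficiently large absolute constant.}

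\section{Counting matchings in the Levi graph}\label{sec:matchings}

The \textbf{Levi graph} has the $n$ rational points and the $n$ hyperplanes of $\bP^m$ as its vertices, with an edge $u\sim v$ for each incidence. It is $k$-regular, and two distinct vertices on the same side have $\lambda$ common neighbors. Define
\begin{align*}
M(x)=\sum_{\mathcal M}x^{n-\#\mathcal M},\qquad \delta=\delta(x)=\frac{xM'(x)}{nM(x)},
\end{align*}
where $\mathcal M$ runs over all matchings. This section proves the following estimate.

\begin{theorem}\label{thm:matchings}
Let $x\geq1/4$, and let $\vartheta\in(0,1)$ be the solution of $x\vartheta=k(1-\vartheta)^2$. Then
\begin{align}
\log M(x)&=n\left(\log\frac k\vartheta-\vartheta\right)+\frac{n-k}{2k}\vartheta^2-\frac12\log(1-\vartheta^2)-\frac{n}{12k^2}+O(1-\vartheta),\label{eq:M}\\
\delta(x)&=1-\vartheta+O\left(\frac{1-\vartheta}{k}+\frac1n\right).\label{eq:delta}
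\end{align}
\end{theorem}

There are three steps.
\begin{enumerate}
\item We give the vertices complex weights and derive an approximate recursion that holds on a polydisc, so that it can be differentiated.
\item At equal weights, symmetry reduces the differentiated recursion to a single equation for $\delta$.
\item We solve that equation and integrate in $x$.
\end{enumerate}

\subsection{Complex vertex weights.}
For weights $\bt=(t_v)$, let
\begin{align*}
Z(\bt)=\sum_{\mathcal M}\ \prod_{v\text{ not covered by }\mathcal M}t_v.
\end{align*}
A matching misses equally many points and hyperplanes. So $Z$ is unchanged if all point weights are multiplied by a constant and all hyperplane weights are divided by it. We call this \textbf{rescaling}.

Write $\partial_v=\partial/\partial t_v$ and $r_v=\partial_vZ/Z$. Sorting the matchings by their behavior at $v$ gives
\begin{align}\label{eq:recursion}
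Z=t_v\,\partial_vZ+\sum_{u\sim v}\partial_u\partial_vZ.
\end{align}

\begin{lemma}[Heilmann and Lieb]\label{lem:HL}
If all weights have positive real part, then $Z\neq0$ and every $r_v$ has positive real part.
\end{lemma}

\begin{proof}
This holds for all graphs, by induction on the number of vertices. Indeed, $\partial_vZ$ is the polynomial of the graph with $v$ deleted, so it is nonzero. By \eqref{eq:recursion} and the induction hypothesis, $Z/\partial_vZ$ has positive real part.
\end{proof}

Put $t=\sqrt x\geq1/2$. At the constant vector $t\one$ we have $Z=M(x)$. By symmetry the $r_v$ have a common value $r$ there, and $tr=\delta<1$. For $0\leq j\leq4$, consider the polydisc
\begin{align*}
\Omega_j=\left\{\bt:\ |t_v-2t|\leq\tfrac{19-j}{10}\,t\text{ for all }v\right\}.
\end{align*}
Each contains the real box $[t/2,2t]^{2n}$. If $\phi$ is holomorphic near $\Omega_j$, then Cauchy's estimate, applied in a direction whose coordinates have modulus $1$ and suitable arguments, gives
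\begin{align}\label{eq:cauchy}
\sum_u|\partial_u\phi|\leq\frac{10}{t}\sup_{\Omega_j}|\phi|\qquad\text{on }\Omega_{j+1}.
\end{align}

Let $A$ be the adjacency matrix, and let $K$ be the symmetric matrix with entries $K_{vu}=\partial_ur_v$. We write $\|\cdot\|$ for the largest absolute row sum of a matrix. Dividing \eqref{eq:recursion} by $Z$ gives
\begin{align}\label{eq:one}
1=t_vr_v+r_v\sum_{u\sim v}r_u+(KA)_{vv}.
\end{align}

\begin{lemma}\label{lem:apriori}
We have $|r_v|\asymp r$ on $\Omega_0$ and $\|K\|=O(r/t)$ on $\Omega_1$. Moreover, $r^2=O(1/(x+k))$.
\end{lemma}

\begin{proof}
For $\bt\in\Omega_0$, the function $\phi(z)=r_v\big(2t\one+\frac{20}{19}z(\bt-2t\one)\big)$ has positive real part on the open unit disc, and $\phi(0)>0$. By the Schwarz lemma, $1/39\leq|\phi(19/20)|/\phi(0)\leq39$. This applies in particular to $\bt=t\one$, and the first claim follows. The second then follows from \eqref{eq:cauchy}. Finally $xr^2=\delta^2<1$, and \eqref{eq:one} gives $kr^2\leq1+O(r/t)=O(1)$.
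\end{proof}

\begin{lemma}\label{lem:cavity}
Define $w_v$ by
\begin{align}\label{eq:cavity}
\frac1{r_v}=t_v+\sum_{u\sim v}r_u+r_v\sum_{u\sim v}r_u^2+w_v,
\end{align}
and put $W_{vu}=\partial_uw_v$. Then $\|W\|=O(\lambda/(kx))$ on $\Omega_4$.
\end{lemma}

\begin{proof}
Put $g_v=(KA)_{vv}/r_v$, $G_{vu}=\partial_ug_v$ and $D=\operatorname{diag}(r_v^2)$. Equation \eqref{eq:one} says that $1/r_v=t_v+\sum_{u\sim v}r_u+g_v$. Differentiating gives $K=-D(I+G)-DAK$. We substitute this identity into itself and multiply by $A$:
\begin{align*}
KA=-DA+DADA-DGA+DADGA+DADAKA.
\end{align*}
Consider the $(v,v)$ entries on $\Omega_1$. The first term on the right contributes $0$, and the second contributes $r_v^2\sum_{u\sim v}r_u^2$. The entries of $GA$ are bounded by $\|G\|$, and $kr^2=O(1)$, so the next two terms contribute $O(r^2\|G\|)$.

For the last term, $A^2$ has diagonal entries $k$ and other entries at most $\lambda$. Also $|(KA)_{vv}|\leq\|K\|$, and $\sum_u|(KA)_{uv}|\leq k\|K\|$ because $K$ is symmetric. So this term contributes $O(r^4\lambda k\|K\|)=O(r\lambda/(kt))$. Dividing by $r_v$, we obtain
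\begin{align}\label{eq:bootstrap}
w_v=g_v-r_v\sum_{u\sim v}r_u^2=O\left(r\|G\|+\frac{\lambda}{kt}\right)\qquad\text{at each point of }\Omega_1.
\end{align}

We now apply \eqref{eq:cauchy} three times. On $\Omega_1$, Lemma~\ref{lem:apriori} gives $g_v=O(1/t)$. On $\Omega_2$ we therefore have $\|G\|=O(1)$, and \eqref{eq:bootstrap} yields $g_v=O(r+\lambda/k)$. On $\Omega_3$ it follows that $\|G\|=O((r+\lambda/k)/t)$. Since $r^2=O(1/k)$, \eqref{eq:bootstrap} now yields $w_v=O(\lambda/(kt))$ on $\Omega_3$. The third application of \eqref{eq:cauchy} proves the lemma.
\end{proof}

We also record a consequence of Lemmas~\ref{lem:HL} and~\ref{lem:apriori} for use in Section~\ref{sec:asymptotic}.

\begin{lemma}\label{lem:perturb}
Let $b,T>0$ with $bT=x$. Give each hyperplane the weight $b$ and each point $P$ the weight $T(1+\xi_P)$, where $-1/2\leq\xi_P\leq1$. Then
\begin{align*}
\log Z=\log M(x)+\delta\sum_P\xi_P-\Delta,\qquad\text{where }0\leq\Delta=O\Big(\sum_P\xi_P^2\Big).
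\end{align*}
\end{lemma}

\begin{proof}
By rescaling we may assume $b=T=t$. Let $\phi(s)$ be the value of $Z$ when $\xi$ is replaced by $s\xi$. Then $(\log\phi)'(0)=\delta\sum\xi_P$, and on $[0,1]$ we have $|(\log\phi)''|\leq x\|K\|\sum\xi_P^2=O(\sum\xi_P^2)$.

It remains to show that $\log\phi$ is concave on $[0,1]$. If $s$ is not real, choose $\eta$ with positive real part such that $\eta s$ is purely imaginary. After rescaling by $\eta$, all weights have positive real part, so $\phi(s)\neq0$. Thus the polynomial $\phi$ has only real roots, which gives the concavity.
\end{proof}

\subsection{Equal vertex weights.}
From here on everything is evaluated at $t\one$. Put $\omega=(x(x+k))^{-1/2}$. We will repeatedly use the following consequences of Lemmas~\ref{lem:apriori} and~\ref{lem:cavity} and of \eqref{eq:parameters}:
\begin{align}\label{eq:sizes}
kr^2=O(1),\qquad r^2+\frac rt=O(\omega),\qquad \lambda r^4=O\left(\frac1n\right),\qquad \frac{r^2\|W\|}{k}=O\left(\frac{\omega^2}{n}\right).
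\end{align}

\begin{lemma}\label{lem:equation}
Put $p=(1-\delta)/k$. Then
\begin{align}\label{eq:scalar}
n\big(p(1-p)-r^2\big)=\frac12\left(\frac rt-\frac{r^2}{1+kr^2}\right)-kr^4-nkr^8+O(\omega^2).
\end{align}
Each term on the right is $O(\omega)$.
\end{lemma}

\begin{proof}
Projective transformations and dualities act transitively on the ordered pairs of vertices at each distance $i\in\{0,1,2,3\}$. Hence the entries of $K$ and $W$ depend only on the distance, and we denote them by $K_i$ and $W_i$. The numbers of vertices at these distances from a given vertex are $1$, $k$, $n-1$ and $n-k$. In particular,
\begin{align*}
|W_0|,|W_2|\leq\|W\|,\qquad |W_1|,|W_3|\leq\|W\|/k.
\end{align*}
Differentiating \eqref{eq:cavity} gives
\begin{align}\label{eq:matrix}
aK+cAK=-r^2(I+W),\qquad\text{where } a=1+kr^4,\quad c=r^2+2r^4.
\end{align}
The entries of $AK$ at distances $0,1,2,3$ are
\begin{align*}
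kK_1,\qquad K_0+(k-1)K_2,\qquad \lambda K_1+(k-\lambda)K_3,\qquad kK_2.
\end{align*}
Subtracting entries of \eqref{eq:matrix}, we find
\begin{align*}
a(K_0-K_2)+c(k-\lambda)(K_1-K_3)&=-r^2(1+W_0-W_2),\\
c(K_0-K_2)+a(K_1-K_3)&=-r^2(W_1-W_3).
\end{align*}
The determinant of this system is $a^2-(k-\lambda)c^2=1+kr^4+O(\lambda r^4)$. Solving it and using \eqref{eq:sizes}, we get
\begin{align}\label{eq:difference}
K_1-K_3=r^4+2r^6-kr^8+O(\omega^2/n).
\end{align}

Next put $\Sigma=kK_1+(n-k)K_3$. Invariance under rescaling gives the identity $\sum_Pt_Pr_P=\sum_Ht_Hr_H$. Differentiating it with respect to one point weight, we get $r/t+K_0+(n-1)K_2=\Sigma$. So every row of $K$ has sum $2\Sigma-r/t$. Taking row sums in \eqref{eq:matrix} gives $(a+kc)(2\Sigma-r/t)=-r^2+O(\omega^2)$, and hence
\begin{align}\label{eq:Sigma}
\Sigma=\frac12\left(\frac rt-\frac{r^2}{1+kr^2}\right)+O(\omega^2).
\end{align}

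Since $K_1=\Sigma/n+(1-k/n)(K_1-K_3)$, equation \eqref{eq:difference} gives
\begin{align*}
K_1=r^4+2r^6-kr^8+\frac{\Sigma-kr^4}{n}+O(\omega^2/n).
\end{align*}
In particular $K_1=r^4+O(\omega/n)$. By \eqref{eq:one} we have $p=r^2+K_1$, so $p^2=r^4+2r^6+O(\omega^2/n)$. Now \eqref{eq:scalar} follows from $p(1-p)-r^2=K_1-p^2$ and \eqref{eq:Sigma}. The last assertion follows from \eqref{eq:sizes}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matchings}.}
Let $\Phi(y)=y(1-y)-(1-ky)^2/x$. Since $r^2=\delta^2/x$, the left side of \eqref{eq:scalar} is $n\Phi(p)$. On $[0,1/k]$ the derivative $\Phi'$ is positive, and $\Phi$ has a unique zero $p_0$. Put
\begin{align*}
\theta=kp_0,\qquad \delta_0=1-\theta,\qquad \Lambda=\Phi'(p_0)=1-2p_0+\frac{2k\delta_0}{x}.
\end{align*}
The equation $xp_0(1-p_0)=\delta_0^2$ gives
\begin{align*}
p_0\asymp\frac1{x+k},\qquad \delta_0\asymp x\omega,\qquad \delta_0\Lambda=1+(k-2)p_0\asymp1.
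\end{align*}
In particular, $k\omega/\Lambda\asymp k\omega\delta_0=O(1)$.

Because $\Phi$ is quadratic,
\begin{align}\label{eq:secant}
\delta-\delta_0=-\frac{k\Phi(p)}{\Lambda_1},\qquad\text{where }\Lambda_1=\frac{\Phi'(p)+\Phi'(p_0)}2\geq\frac\Lambda2.
\end{align}
Lemma~\ref{lem:equation} gives $\Phi(p)=O(\omega/n)$, so $\delta-\delta_0=O(k\omega\delta_0/n)$. Consequently
\begin{align}\label{eq:first}
\delta=\delta_0+O(1/n)\qquad\text{and}\qquad\delta=\delta_0(1+O(\omega)).
\end{align}
The second estimate implies
\begin{align*}
r^2=p_0(1+O(\omega)),\qquad \frac rt=\frac\delta x=\frac{p_0}{1-\theta}(1+O(\omega)),\qquad \Lambda_1=\Lambda(1+O(\omega)).
\end{align*}
Substituting these into \eqref{eq:scalar}, we obtain $n\Phi(p)=p_0h'(\theta)+O(\omega^2)$, where
\begin{align*}
h(y)=-\frac12\log(1-y^2)-\frac{y^2}2-\frac{ny^4}{4k^2}.
\end{align*}
Here $p_0h'(\theta)=O(\omega)$. Implicit differentiation gives $x\,d\theta/dx=-kp_0(1-p_0)/\Lambda$. So \eqref{eq:secant} becomes
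\begin{align}\label{eq:ode}
n(\delta-\delta_0)=x\frac{d}{dx}h(\theta)+O(\omega).
\end{align}

To integrate $\delta_0$, consider the Bethe functional
\begin{align*}
B(y)=(1-y)\log x-y\log\frac yk+(k-y)\log\left(1-\frac yk\right)-2(1-y)\log(1-y).
\end{align*}
On $(0,1)$ it satisfies
\begin{align*}
B'(y)=\log\frac{k(1-y)^2}{xy(1-y/k)},\qquad B''(y)\leq-\frac2{1-y}.
\end{align*}
Thus $B'(\theta)=0$, and so $x\frac d{dx}B(\theta)=\delta_0$. By \eqref{eq:ode}, the function $\log M(x)-nB(\theta)-h(\theta)$ has derivative $O(\omega/x)=O(k^{-1/2}x^{-3/2})$. It tends to $0$ as $x\to\infty$, because $M$ is monic of degree $n$ and $\theta=O(k/x)$. Therefore
\begin{align}\label{eq:bethe}
\log M(x)=nB(\theta)+h(\theta)+O\big((kx)^{-1/2}\big).
\end{align}

Finally, we replace $\theta$ by $\vartheta$. We have $0<B'(\vartheta)=-\log(1-\vartheta/k)\leq2/k$, so the bound on $B''$ gives $0\leq\theta-\vartheta\leq(1-\vartheta)/k$. Together with \eqref{eq:first}, this proves \eqref{eq:delta}. It also shows that $h(\theta)=h(\vartheta)+O(1/k)$ and $B(\theta)=B(\vartheta)+O((1-\vartheta)/k^2)$. By the definition of $\vartheta$,
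\begin{align*}
B(\vartheta)=\log\frac k\vartheta+(k-\vartheta)\log\left(1-\frac\vartheta k\right)=\log\frac k\vartheta-\vartheta+\frac{\vartheta^2}{2k}+\frac{\vartheta^3}{6k^2}+O(k^{-3}).
\end{align*}
Now $n\leq k^2$, and $k^{-1/2}=O(1-\vartheta)$ because $x\geq1/4$. Also $\vartheta^3/6-\vartheta^4/4=-1/12+O(1-\vartheta)$. Substituting into \eqref{eq:bethe} gives \eqref{eq:M}. \qed

\section{Proof of the asymptotic formula}\label{sec:asymptotic}

We now estimate $\Pi(b)$ and deduce Theorem~\ref{thm:main}. For $b>0$, put
\begin{align*}
\gamma(b)=\min_{u>0}\frac{e^{u-1}}u\left(1-e^{-b-uk/n}\right).
\end{align*}
The minimum exists because the function tends to infinity as $u\to0$ and as $u\to\infty$. The number $\gamma$ in \eqref{eq:alpha} is $\gamma(b_0)$.

\begin{proposition}\label{prop:Pi}
If $b=\frac1{2q^2}e^{O(1/q)}$, then
\begin{align*}
\Pi(b)=c_m\,(q/2)^{1/4}\,\gamma(b)^n\exp\left(\frac q2-\sqrt{\frac q2}+O(q^{-1/2})\right).
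\end{align*}
\end{proposition}

\subsection{Reduction to matchings.}
The following identity replaces the alternating sum \eqref{eq:Pi} by an integral of a positive function.

\begin{lemma}\label{lem:integral}
For $s=(s_H)\in[0,1]^n$, let $\bt(s)$ be the weights $t_H=b$ and $t_P=n-\sum_{H\ni P}s_H$. Then
\begin{align*}
\Pi(b)=n^{-n}\int_{[0,1]^n}e^{-b\sum s_H}\,Z(\bt(s))\,ds.
\end{align*}
\end{lemma}

\begin{proof}
Let $F(s)=e^{-b\sum s_H}\prod_P\big(n-\sum_{H\ni P}s_H\big)$. By \eqref{eq:Pi} and the fundamental theorem of calculus,
\begin{align*}
n^n\Pi(b)=\sum_{s\in\{0,1\}^n}(-1)^{\sum s_H}F(s)=\int_{[0,1]^n}\prod_H\left(-\frac{\partial}{\partial s_H}\right)F(s)\,ds.
\end{align*}
Expand the integrand by the product rule. Each $-\partial/\partial s_H$ either acts on the exponential and produces a factor $b$, or replaces the linear factor of some $P\in H$ by $1$. A term vanishes if a linear factor is differentiated twice. The surviving terms correspond to matchings, and their sum is $e^{-b\sum s_H}Z(\bt(s))$.
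\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Pi}]
Let $u$ attain the minimum defining $\gamma(b)$, and put $z=b+uk/n$. Vanishing of the derivative at $u$ gives $(z-b)/(e^z-1)=1-u$. Define
\begin{align*}
\sigma=\frac1z-\frac1{e^z-1},\qquad T=n-k\sigma,\qquad x=bT,\qquad \vartheta=1-\frac bz.
\end{align*}
Then $(z-b)\sigma=\vartheta+u-1$ and $z\vartheta=uk/n$. It follows that
\begin{align}\label{eq:saddle}
(z-b)T=k(1-\vartheta),\qquad x\vartheta=k(1-\vartheta)^2,\qquad
\gamma(b)=\frac kn\cdot\frac{1-e^{-z}}{z\vartheta}\,e^{(z-b)\sigma-\vartheta}.
\end{align}

The number $\sigma$ is the mean of the probability density $ze^{-zs}/(1-e^{-z})$ on $[0,1]$. Hence $q^m\leq T\leq n$, and $x\geq\frac12q^{m-2}e^{O(1/q)}$. As $k$ is large, either $q$ or $m$ is large, so $x\geq1/4$. Theorem~\ref{thm:matchings} therefore applies, with this same $\vartheta$. Put $y=x/k=\frac1{2q}e^{O(1/q)}$. Solving for $\vartheta$ gives
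\begin{align}\label{eq:vartheta}
\vartheta=1+\frac y2-\sqrt{y+\frac{y^2}4}=\exp\left(-2\operatorname{arsinh}\frac{\sqrt y}2\right),
\end{align}
and so
\begin{align}\label{eq:vartheta-size}
1-\vartheta\asymp q^{-1/2},\qquad \vartheta^2=1-\sqrt{\frac2q}+\frac1q+O(q^{-3/2}).
\end{align}

Now let the $s_H$ be independent random variables with the density above, and put $X=\sum_H(s_H-\sigma)$. Lemma~\ref{lem:integral} becomes
\begin{align*}
\Pi(b)=\left(\frac{1-e^{-z}}{nz}\,e^{(z-b)\sigma}\right)^n\bE\left[e^{(z-b)X}Z(\bt(s))\right].
\end{align*}
The point weights are $T(1+\xi_P)$, where $\xi_P=-T^{-1}\sum_{H\ni P}(s_H-\sigma)$. Both $t_P$ and $T$ lie in $[n/2,n]$, so Lemma~\ref{lem:perturb} applies. Using $\sum\xi_P=-kX/T$ and \eqref{eq:saddle}, we get
\begin{align*}
e^{(z-b)X}Z(\bt(s))=M(x)\exp\left(\frac{kX}{T}(1-\vartheta-\delta)-\Delta\right).
\end{align*}
Since $|X|\leq n\leq2T$, estimate \eqref{eq:delta} shows that the first term in the exponent is $O(q^{-1/2})$ for every $s$. Furthermore $\Delta\geq0$, and $\bE\Delta=O(nk/T^2)=O(1/q)$ by independence. Jensen's inequality gives $e^{-O(1/q)}\leq\bE e^{-\Delta}\leq1$. Hence the expectation equals $M(x)\exp(O(q^{-1/2}))$.

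Combining this with \eqref{eq:M} and \eqref{eq:saddle}, we obtain
\begin{align*}
\log\Pi(b)=n\log\gamma(b)+\frac{n-k}{2k}\vartheta^2-\frac12\log(1-\vartheta^2)-\frac n{12k^2}+O(q^{-1/2}).
\end{align*}
By \eqref{eq:parameters} and \eqref{eq:vartheta-size}, the three terms following $n\log\gamma(b)$ equal $\frac q2-\sqrt{q/2}$, $\frac14\log\frac q2$ and $\log c_m$ respectively, each up to $O(q^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Take $m=2$ and $b=b_0$, and keep the notation of the preceding proof. By \eqref{eq:b0} and \eqref{eq:vartheta-size},
\begin{align*}
b=\frac1{2q^2}-\frac1{6q^3}+O(q^{-4}),\qquad z=\frac b{1-\vartheta}=O(q^{-3/2}).
\end{align*}
We have $\sigma=\frac12+O(z)$ and $\log\frac{1-e^{-z}}z=-\frac z2+O(z^2)$. So \eqref{eq:saddle} gives
\begin{align*}
\log\gamma=\log\frac kn-\frac b2-\log\vartheta-\vartheta+O(q^{-3}).
\end{align*}
Here $\log(k/n)=-\log q-q^{-2}+O(q^{-3})$. By \eqref{eq:vartheta},
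\begin{align*}
-\log\vartheta-\vartheta=-1+2y^{1/2}-\frac y2+\frac{y^{3/2}}{12}+O(y^{5/2}),
\end{align*}
where
\begin{align*}
y=b\left(\frac nk-\sigma\right)=\frac1{2q}\left(1-\frac5{6q}+O(q^{-2})\right).
\end{align*}
Collecting terms,
\begin{align*}
\log\gamma=-\log q-1+\sqrt2\,q^{-1/2}-\frac14q^{-1}-\frac{19\sqrt2}{48}q^{-3/2}-\frac{25}{24}q^{-2}+O(q^{-5/2}).
\end{align*}
Multiplying by $n=q^2+q+1$, we find
\begin{align*}
n\log\gamma=-n\log q-q^2+\sqrt2\,q^{3/2}-\frac54q+\frac{29\sqrt2}{48}q^{1/2}-\frac{55}{24}+O(q^{-1/2}).
\end{align*}
Since $\log\zeta=O(1/q)$, equation \eqref{eq:plane} and Proposition~\ref{prop:Pi} give
\begin{align*}
\log\mu(\cF)=n\log\gamma+\frac q2-\frac{\sqrt2}2q^{1/2}+\frac14\log\frac q2-\frac1{12}+O(q^{-1/2}).
\end{align*}
The last two displays prove the theorem. \qed

\begin{remark}\label{rmk:rational}
The lower bound in \cite{AF21} is built from smooth curves that are tangent to every $\bF_q$-line at a rational point. By the proof of Proposition~\ref{prop:model}, each perfect matching contributes density $\zeta^{-1}n^{-n}$ to this set. (Section 3.2 of the 2020 preprint version of \cite{AF21} has the larger value $\zeta^{-1}q^{-2n}$; the difference comes from excluding the zero jet at each rational point.) By Br\`egman's inequality \cite{Bre73}, there are at most $(k!)^{n/k}$ perfect matchings. Theorem~\ref{thm:main} then shows that these curves make up a fraction at most $\exp(-\sqrt2\,q^{3/2}+O(q\log q))$ of $\cF$.
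\end{remark}

\section{Extension to hypersurfaces}\label{sec:hypersurfaces}

It remains to prove Theorem~\ref{thm:hypersurfaces}. When $m\geq3$, distinct hyperplanes share points of higher degree, and the independence behind \eqref{eq:plane} is lost. We show that the dependence is negligible.

We use the following case of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS16}. Suppose that each of $N$ events has probability at most $\eta$ and is mutually independent of all but at most $l\geq1$ of the others. If $4\eta l\leq1$, then the probability that none occurs is at least $(1-2\eta)^N$.

\begin{lemma}\label{lem:independence}
Let $S$ be a set of hyperplanes. The probability that every member of $S$ is chosen by a point of degree at least $2$ is $(1-\alpha)^{\#S}\exp(O(\#S/n))$.
\end{lemma}

\begin{proof}
All points in this proof have degree at least $2$, so $\pi_P\leq q^{-m\deg P}\leq4/n^2$. For each $H\in S$, form a random set $C_H$ by including each $P\in H$ with probability
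\begin{align*}
\pi_P'=\frac{\pi_P}{1-(\nu_S(P)-1)\pi_P}=\pi_P(1+O(1/n)),
\end{align*}
independently for all pairs $(P,H)$. Let $\mathcal D$ be the event that the sets $C_H$ are pairwise disjoint, and let $\mathcal N$ be the event that they are all nonempty.

Conditional on $\mathcal D$, the points remain independent. Moreover, $P$ then lies in $C_H$ with probability exactly $\pi_P$ for each $H\in S$ through $P$. So the probability that we want is
\begin{align}\label{eq:bayes}
\Pr(\mathcal N\mid\mathcal D)=\Pr(\mathcal N)\,\frac{\Pr(\mathcal D\mid\mathcal N)}{\Pr(\mathcal D)}.
\end{align}
We have $\Pr(C_H\neq\emptyset)=1-\alpha^{1+O(1/n)}=(1-\alpha)e^{O(1/n)}$. Hence $\Pr(\mathcal N)=(1-\alpha)^{\#S}e^{O(\#S/n)}$.

For $H\neq H'$, the intersection $H\cap H'$ has at most $2q^{(m-2)j}$ points of degree $j$. Therefore
\begin{align*}
\Pr(C_H\cap C_{H'}\neq\emptyset)=O\Big(\sum_{j\geq2}q^{(m-2)j}q^{-2mj}\Big)=O(q^{-4}n^{-2}).
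\end{align*}
Conditional on $\mathcal N$, the sets $C_H$ are still independent. Since $1-\alpha\asymp q^{-2}$, the same event has conditional probability $O(n^{-2})$. Under either measure, there are at most $(\#S)^2$ such events, and each is mutually independent of all but at most $2n$ others. By the local lemma, both $\Pr(\mathcal D)$ and $\Pr(\mathcal D\mid\mathcal N)$ lie between $\exp(-O((\#S)^2/n^2))$ and $1$. As $\#S\leq n$, the lemma follows from \eqref{eq:bayes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurfaces}]
Condition on the choices of the rational points in Proposition~\ref{prop:model}, and apply Lemma~\ref{lem:independence} with $S=U$. For an absolute constant $C$, this gives
\begin{align*}
\Pi(b_-)\leq\zeta\,\mu(\cF_m)\leq\Pi(b_+),\qquad\text{where }1-e^{-b_\pm}=(1-\alpha)e^{\pm C/n}.
\end{align*}
Here $b_\pm=b_0(1+O(1/n))$, so Proposition~\ref{prop:Pi} applies to both values.

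Let $u$, $z$ and $\vartheta$ be the parameters attached to $b_-$ in the proof of that proposition. We use this $u$ to bound $\gamma(b_+)$ from above. Since $(1-e^{-z})/z$ is decreasing in $z$,
\begin{align*}
\frac{\gamma(b_+)}{\gamma(b_-)}\leq\frac{1-e^{-(z+b_+-b_-)}}{1-e^{-z}}\leq1+\frac{b_+-b_-}{z}=1+(1-\vartheta)\frac{b_+-b_-}{b_-}=1+O\left(\frac{q^{-1/2}}n\right).
\end{align*}
As $\gamma(b_-)\leq\gamma\leq\gamma(b_+)$, it follows that $\gamma(b_\pm)^n=\gamma^n\exp(O(q^{-1/2}))$. Finally, $\log\zeta=O(1/q)$ uniformly in $m$, and Proposition~\ref{prop:Pi} gives the theorem.
\end{proof}

\begin{thebibliography}{LVWW25}

\bibitem[AASV21]{AASV21} Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, \emph{Fractionally log-concave and sector-stable polynomials: counting planar matchings and more}, Proceedings of STOC 2021, 433--446.

\bibitem[AS16]{AS16} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

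\bibitem[Anw26]{Anw26} M. F. Anwar, \emph{Extremal permanents of regular matrices, symmetric designs and girth}, arXiv:2612.45275.

\bibitem[Asg19]{Asg19} S. Asgarli, \emph{Sharp Bertini theorem for plane curves over finite fields}, Canad. Math. Bull. \textbf{62} (2019), 223--230.

\bibitem[AF21]{AF21} S. Asgarli and B. Freidin, \emph{On the proportion of transverse-free plane curves}, Finite Fields Appl. \textbf{72} (2021), 101833; arXiv:2009.13421.

\bibitem[Bre73]{Bre73} L. M. Br\`egman, \emph{Some properties of nonnegative matrices and their permanents}, Dokl. Akad. Nauk SSSR \textbf{211} (1973), 27--30.

\bibitem[BCFW24]{BCFW24} C. Bruggemann, V. Choi, B. Freidin and J. Whyte, \emph{Transverse-freeness in finite geometries}, arXiv:2409.05248.

\bibitem[CLV21]{CLV21} Z. Chen, K. Liu and E. Vigoda, \emph{Spectral independence via stability and applications to Holant-type problems}, arXiv:2106.03366.

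\bibitem[HL72]{HL72} O. J. Heilmann and E. H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem[LVWW25]{LVWW25} A. Lopez, B. Villarreal, R. Watson and J. Whyte, \emph{Almost all transverse-free plane curves are trivially transverse-free}, arXiv:2502.00549.

\bibitem[McC14]{McC14} P. McCullagh, \emph{An asymptotic approximation for the permanent of a doubly stochastic matrix}, J. Stat. Comput. Simul. \textbf{84} (2014), 404--414.

\bibitem[Poo04]{Poo04} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem[ZM06]{ZM06} L. Zdeborov\'a and M. M\'ezard, \emph{The number of matchings in random graphs}, J. Stat. Mech. (2006), P05003.

\end{thebibliography}

\end{document}
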